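\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=1in,vmargin=0.93in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\miss}{\overline N}
\newcommand{\eps}{\varepsilon}

\title{Sharp thresholds in the El-Zahar--Erd\H{o}s problem\\
for graphs of large fractional chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3.6em}

\begin{abstract}
El-Zahar and Erd\H{o}s proved that bounded clique number and large
chromatic number force two disjoint subgraphs with no edge between them,
one of chromatic number at least three and the other of large chromatic
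number. Liu and Meng recently showed that three cannot be raised to seven,
using graphs of large girth and large fractional chromatic number. We show
that for such graphs the exact answer is four. The main step is positive:
every \(C_4\)-free graph of sufficiently large fractional chromatic number
has a \(4\)-chromatic subgraph whose non-neighbors still have large
fractional chromatic number. We also show that in the fully fractional
problem, for all graphs of bounded clique number, the threshold is three.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, without loops or parallel edges. For
\(X\subseteq V(G)\), the chromatic and fractional chromatic numbers of
\(G[X]\) are denoted by \(\chi(X)\) and \(\chi_f(X)\). The set \(N(X)\)
consists of all vertices with a neighbor in \(X\), and may meet \(X\).
An \emph{anticomplete pair} consists of two disjoint vertex sets with no
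edge between them. Logarithms are natural.

El-Zahar and Erd\H{o}s \cite{EE} asked whether bounded clique number and
large chromatic number force an anticomplete pair \(A,B\) with
\(\chi(A),\chi(B)\ge c\). They obtained \(\chi(A)\ge3\) and
\(\chi(B)\ge c\). Nguyen, Scott, and Seymour \cite{NSS} obtained large
minimum degree in \(A\), and Klingelhoefer and Newman \cite{KN} proved the
question equivalent to one about tournaments. Liu and Meng \cite{LM} then
gave a negative answer for \(c=7\). Their graphs have large girth and small
independent sets, and hence large fractional chromatic number. This leaves
the question of where the statement stops being true. As far as we know,
the value \(3\) of \cite{EE} had not been improved even for graphs with
both of these properties.

\begin{theorem}
\label{thm:four}
For all integers \(t\ge2\) and \(c\ge1\) there is \(d\) such that every
graph \(G\) with no \(K_{2,t}\) subgraph and \(\chi_f(G)\ge d\) has an
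anticomplete pair \(A,B\) with \(\chi(A)\ge4\) and \(\chi_f(B)\ge c\).
\end{theorem}

\begin{theorem}
\label{thm:frac}
For all integers \(t,c\ge1\) and every \(\eps\in(0,1)\) there is \(d\) such
that every graph \(G\) with \(\omega(G)<t\) and \(\chi_f(G)\ge d\) has an
anticomplete pair \(A,B\) with \(\chi_f(A)\ge3-\eps\) and
\(\chi_f(B)\ge c\).
\end{theorem}

A refinement of the construction in \cite{LM} shows that both constants are
best possible.

\begin{theorem}
\label{thm:sharp}
For all positive integers \(d,g,k\) there is a graph \(G\) of girth at least
\(g\) with \(\chi_f(G)\ge d\) in which every anticomplete pair has a side
\(B\) with \(\chi(B)\le4\) and \(\chi_f(B)\le3+1/k\).
\end{theorem}

Thus, among graphs of girth at least any fixed \(g\ge5\), large fractional
chromatic number forces an anticomplete pair with \(\chi(A)\ge a\) and
\(\chi(B)\ge b\) if and only if \(\min\{a,b\}\le4\). With \(\chi_f\) in
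place of \(\chi\) throughout, the statement of El-Zahar and Erd\H{o}s is true
for every real \(c<3\) and false for every \(c>3\). In the original question,
Theorem~\ref{thm:sharp} leaves only \(c=4\), and we do not settle that case
in full. Theorem~\ref{thm:four} shows that a family of counterexamples must
have bounded fractional chromatic number or contain arbitrarily large
\(K_{2,t}\).

For the positive results, we first show that a counterexample contains a
nested sequence of vertex sets whose densities decrease rapidly, much as in
the graphs of \cite{LM}. Sampling from an early set gives a small subgraph
of large fractional chromatic number. Inside it we find a set \(S\) that
has no neighbor in a fixed proportion of a later set, although every
substantial part of \(S\) dominates nearly all of that set. Adding a random
matching to \(S\) proves Theorem~\ref{thm:frac}.

For Theorem~\ref{thm:four} we add walks to \(S\) until none of its
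\(3\)-colorings extends. We can afford few vertices, so each walk must rule
out many colorings. Finding such walks is the main difficulty. We do it by
solving a concave optimization problem at every vertex and showing that a
sum of independent copies of the solution varies little along edges. This
works when the degrees are not too large. Otherwise we use stars and a
matching, and only there do we need to exclude \(K_{2,t}\).

\section{Scales and robust domination}

For a probability measure \(\nu\) on \(V(G)\), let \(\alpha(\nu)\) be the
largest measure of an independent set. Then
\(\chi_f(X)\ge\nu(X)/\alpha(\nu)\), and by linear programming duality some
\(\nu\) has \(\alpha(\nu)=1/\chi_f(G)\). The \emph{empirical measure} of a
list of vertices gives equal weight to its entries.

Fix \(c\ge4\). Write \(\miss(X)=V(G)\setminus N(X)\), and call \(X\)
\emph{cheap} if \(\chi_f(\miss(X))\ge c\). If a cheap set \(X\) contains an
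edge, then \(X\cap N(X)\) and \(\miss(X)\) are anticomplete, and the first
set has the same \(\chi\) and \(\chi_f\) as \(X\). We therefore look for
cheap sets that are hard to color. Our arguments are by contradiction and
start from two assumptions.
\begin{enumerate}
\item[(C)] Every cheap set \(X\) has \(\chi_f(X)\le3\).
\item[(N)] Every vertex \(v\) has \(\chi_f(N(v))<c\).
\end{enumerate}
For any \(\nu\), these give \(\nu(N(v))<c\alpha(\nu)\) and
\begin{equation}
 \nu(\miss(X))<c\alpha(\nu)\qquad\text{whenever }\chi_f(X)>3,
 \text{ in particular whenever }\nu(X)\ge c\alpha(\nu).
 \label{eq:joined}
\end{equation}

The first lemma holds in every graph. Its proof is the method of Kleitman
and Winston \cite{KW}.

\begin{lemma}
\label{lem:sample}
For each \(w\in(0,1)\) there is \(C_w\ge1\) with the following property.
Let \(\mu\) be a probability measure on the vertices of a graph, let
\(\delta>0\), and suppose that every set \(U\) with \(\mu(U)\ge w\) contains
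a vertex \(u\) with \(\mu(N(u)\cap U)\ge\delta\). Draw \(n\ge C_w/\delta\)
vertices independently from \(\mu\). With probability at least
\(1-\ee^{-n/C_w}\), their empirical measure gives at most \(3w\) to every
independent set.
\end{lemma}

\begin{proof}
Let \(I\) be an independent set of sampled vertices. Start with all
vertices in \(U\) and with \(T=\varnothing\). While \(\mu(U)\ge w\), choose
\(u\in U\) as in the hypothesis by a fixed rule and delete it from \(U\).
If \(u\in I\), also put \(u\) in \(T\) and delete its neighbors from \(U\).
At the end \(I\subseteq T\cup U\), the set \(U\) is determined by \(T\), and
\(|T|\le1/\delta\le n/C_w\). As \(T\) is independent, \(\mu(T\cup U)<2w\).

There are at most \((\ee C_w)^{n/C_w}\) choices for a set of positions in
the sample that specifies \(T\). Condition on the entries in those
positions. By Hoeffding's inequality, the probability that at least
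\(5wn/2\) other entries lie in \(T\cup U\) is at most \(\ee^{-w^2n/2}\).
It suffices to take \(C_w\ge2/w\) with \((2+\log C_w)/C_w\le w^2/2\).
\end{proof}

\begin{lemma}
\label{lem:scales}
Fix \(w\in(0,1/12)\) and integers \(J,K\ge2\), and put \(C=C_w/w\). Suppose
that \textup{(C)} and \textup{(N)} hold and that \(\chi_f(G)\) is
sufficiently large in terms of \(c,w,J,K\). Then there are probability
measures \(\mu_0,\ldots,\mu_J\) with supports
\(W_0\supseteq\cdots\supseteq W_J\), and reals \(n_0,\ldots,n_J\ge K\), such
that \(\alpha(\mu_j)\le w\) and \(\mu_j(N(v))\le1/n_j\) for all \(v\in W_j\).
Moreover, for \(j<J\),
\begin{enumerate}
\item[\textup{(a)}] \(\mu_j(W_{j+1})\ge w\), and \(\mu_{j+1}\) is \(\mu_j\)
conditioned on \(W_{j+1}\);
\item[\textup{(b)}] with probability at least \(9/10\), the empirical measure
of \(\lceil Cn_{j+1}\rceil\) independent samples from \(\mu_j\) gives at most
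\(3w\) to every independent set;
\item[\textup{(c)}] \(n_{j+1}\ge Kn_j\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose \(\mu_0\) with \(\alpha(\mu_0)=1/\chi_f(G)\). For \(U\subseteq W_0\)
nonempty, let \(\delta(U)=\max_{u\in U}\mu_0(N(u)\cap U)/\mu_0(U)\). Choose
\(W_{j+1}\subseteq W_j\) with \(\mu_j(W_{j+1})\ge w\) and
\(\delta(W_{j+1})\) minimum, define \(\mu_{j+1}\) by (a), and put
\(n_j=1/\delta(W_j)\). We have \(\alpha(\mu_j)\le\alpha_0:=w^{-J}/\chi_f(G)\),
which is as small as we wish. Hence \(W_j\) contains an edge, and (N) gives
\(1/(c\alpha_0)<n_j<\infty\).

By minimality, Lemma~\ref{lem:sample} applies to \(\mu_j\) with
\(\delta=w/n_{j+1}\). So the event in (b) has probability at least
\(1-\ee^{-n_{j+1}}\). On this event the sampled set \(X\) has
\(\chi_f(X)>3\). If (c) fails, the sample has at most \((CK+1)n_j\) entries,
and each vertex of \(W_j\) lies in \(\miss(X)\) with probability at least
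\(\xi:=4^{-CK-1}\). Then \(\mu_j(\miss(X))\ge\xi/2\) with probability at
least \(\xi/2\). For small \(\alpha_0\), the two events intersect and
contradict \eqref{eq:joined}.
\end{proof}

In particular, (b) with \(j=0\) supplies a set \(S_0\) with
\begin{equation}
 |S_0|\le2Cn_1\qquad\text{and}\qquad\chi_f(S_0)\ge1/(3w).
 \label{eq:S0}
\end{equation}
We next extract the set \(S\). The pigeonhole step below is in the spirit of
the work of Kalton and Roberts \cite{KR} on submeasures.

\begin{lemma}
\label{lem:rigid}
For each \(\eta\in(0,1/2)\) there is \(\beta\in(0,\eta/2)\) with the
following property. Suppose that \textup{(C)} and \textup{(N)} hold, that
\(\nu\) is a probability measure with \(c\alpha(\nu)\le\beta\), and that
\(\chi_f(S_0)\ge1/\beta\). Then there are \(S\subseteq S_0\) and a
probability measure \(\sigma\) on \(S\) such that
\(\nu(\miss(S))\ge\beta\), while
\begin{equation}
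 \nu(\miss(S'))<\eta\qquad\text{for every }S'\subseteq S
 \text{ with }\sigma(S')\ge\eta.
 \label{eq:rigid}
\end{equation}
\end{lemma}

\begin{proof}
Put \(q=\lceil1/\eta\rceil+2\), \(m=\lceil2q/\eta\rceil\), and
\(\beta=2^{-m}/m\). Call \(L\subseteq S_0\) \emph{light} if
\(\nu(\miss(L))\ge\eta\). Singletons are light by (N), and light sets are
cheap. Take an optimal fractional cover of \(S_0\) by light sets. By (C),
its total weight \(M\) is at least \(\chi_f(S_0)/3\ge m^2\). An optimal dual
solution is a weighting \(z\) of \(S_0\), of total weight \(M\), with
\(z(L)\le1\) for all light \(L\). By complementary slackness, each set used
in the cover has \(z(L)=1\), and each vertex of positive weight is covered
with weight exactly one.

Draw \(L_1,\ldots,L_m\) independently from the cover, with probabilities
proportional to its weights. Then \(\E z(L_i\cap L_j)=1/M\) for \(i\ne j\),
so we can fix a choice with \(\sum_{i<j}z(L_i\cap L_j)\le1\). A
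\(\nu\)-random vertex lies on average in at least \(2q\) of the sets
\(\miss(L_i)\), and so lies in at least \(q\) of them with probability at
least \(1/m\). Hence some \(q\) of the \(L_i\) have a union \(S\) with
\(\nu(\miss(S))\ge\beta\). Also \(z(S)\ge q-1>1/\eta\). Let \(\sigma\) be
\(z\) normalized on \(S\). If \(\sigma(S')\ge\eta\), then \(z(S')>1\), so
\(S'\) is not light.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
We use induction on \(t\), the case \(t\le2\) being vacuous. Neighborhoods
have smaller clique number, so we may assume that their fractional chromatic
numbers are bounded. After increasing \(c\), we have (N). Suppose that every
cheap set has \(\chi_f<3-\eps\); then (C) holds too.

Put \(\eta=\eps/12\), take \(\beta\) from Lemma~\ref{lem:rigid}, and apply
Lemma~\ref{lem:scales} with \(w=\beta/(3c)\), \(J=2\), and \(K\) large. Apply
Lemma~\ref{lem:rigid} to \(\nu=\mu_2\) and the set \(S_0\) of \eqref{eq:S0}.

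Choose nonnegative weights of maximum sum on the edges of \(G[W_2]\), subject
to the weight at each vertex \(v\) being at most \(\nu(v)\). The unsaturated
vertices are independent, so the sum is at least \(1/3\). Normalizing gives a
random edge that contains each \(v\) with probability at most \(3\nu(v)\).
Draw \(m=\lceil|S|/\eta^2\rceil\) such edges independently. For a fixed
\(S'\) as in \eqref{eq:rigid}, the probability that more than \(4\eta m\) of
them meet \(\miss(S')\) is at most \(\ee^{-2|S|}\). Fix an outcome in which
this happens for no \(S'\).

Let \(X\) consist of \(S\) and the ends of these edges. For large \(K\) we
have \(\nu(\miss(X))\ge\beta-2m/n_2\ge\beta/2\), so \(X\) is cheap. Put the
measure \(\sigma/3\) on \(S\) and add \(1/(3m)\) at each end of each sampled
edge, for a total of one. Let \(I\subseteq X\) be independent. If
\(\sigma(I\cap S)<\eta\), then \(I\) has weight at most \((\eta+1)/3\).
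Otherwise \(I\subseteq\miss(I\cap S)\) meets at most \(4\eta m\) of the
edges, and has weight at most \((1+4\eta)/3\). Thus
\(\chi_f(X)\ge3/(1+4\eta)\ge3-\eps\), a contradiction.
\end{proof}

\section{Walks that refute many colorings}

In any \(3\)-coloring of \(S\), some color, say \(3\), is seen by nearly all
vertices. Colors \(1\) and \(2\) must alternate along a walk through such
vertices. A vertex that also sees a second color has its own color
determined, so a walk of the wrong parity between two such vertices prevents
the coloring from extending. We first study this situation abstractly.

A \emph{marking} \(f\) of a graph consists of disjoint vertex sets
\(E_f,A_f\) and a sign function \(s_f\colon A_f\to\{\pm1\}\). Write \(|P|\)
for the number of steps of a walk \(P\). A walk \(P\) from \(a\) to \(a'\)
\emph{refutes} \(f\) if it avoids \(E_f\), both ends lie in \(A_f\), and
\(s_f(a')\ne(-1)^{|P|}s_f(a)\). In this section and the next,
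\(\eps=10^{-4}\).

\begin{lemma}
\label{lem:walk}
Let \(\Delta\) be sufficiently large. Let \(H\) be a graph of maximum degree
at most \(\Delta\), with a probability measure \(\nu\) satisfying
\begin{enumerate}
\item[\textup{(E1)}] \(\nu(N(U))\ge8\nu(U)\) whenever \(\nu(U)\le1/20\);
\item[\textup{(E2)}] \(\nu(N(U))>1-\eps\) whenever \(\nu(U)\ge\eps\).
\end{enumerate}
Let \(f\) be a random marking of \(H\). Suppose that
\(y\in[\Delta^{-15},1]\) and \(Z\subseteq V(H)\) satisfy
\(\nu(Z)\ge\Delta^{-15}\), \(\E\nu(E_f)\le\eps y\),
\(\Pr(x\in A_f)\ge y\) for all \(x\in Z\), and
\begin{equation}
 \nu\{x:\Pr(x\in E_f)>2^{-i}y/8\}\le4^i\nu(Z)\qquad(i=0,1,2,\ldots).
 \label{eq:tails}
\end{equation}
Then some walk with at most \(\Delta/y\) vertices refutes \(f\) with
probability at least \(y^3\Delta^{-10}\).
\end{lemma}

\begin{proof}
Call a walk \emph{good for \(f\)} if it avoids \(E_f\) and ends in \(A_f\).
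Put
\[
 \ell=\log\frac1{\nu(Z)},\qquad \lambda=\frac1{\ell+1/y},\qquad
 b=2\log\Delta,\qquad \Lambda=\frac{4\ee^2\Delta^4}{y}.
\]

\emph{Step 1: good walks from many vertices.}
Let \(Z_0=Z\), and obtain \(Z_{i+1}\) from \(N(Z_i)\) by removing the set in
\eqref{eq:tails}. Stop as soon as \(\nu(Z_i)>1/20\), and call the last set
\(Z^*\). Until then, (E1) and \eqref{eq:tails} give
\(\nu(Z_i)\ge4^i\nu(Z)\) by induction, so there are at most \(\ell\) steps.
Each \(x\in Z^*\) starts a walk \(P_x\) back through these sets to \(Z\).
It has \(|P_x|\le\ell\), and is good with probability at least
\(y-\sum_{i\ge0}2^{-i}y/8=3y/4\).

\emph{Step 2: an optimal mixture of walks.}
For a walk \(P\), let \(h_P(f)=\ee^{-\lambda|P|}\one[P\text{ is good for }f]\).
Let \(\mathcal C_x\) be the convex hull of zero and the functions \(h_P\)
for all walks \(P\) starting at \(x\). This is a compact set, since there are
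finitely many markings and \(h_P\to0\) as \(|P|\to\infty\). Choose
\(u_x\in\mathcal C_x\) maximizing \(\E\log(1+\Lambda u_x)\), and put
\(v_x=\log(1+\Lambda u_x)\). As for log-optimal portfolios
\cite[Chapter~16]{CT}, differentiating along the segment from \(u_x\) to any
\(h\in\mathcal C_x\) gives
\begin{equation}
 \E\frac{\Lambda h}{1+\Lambda u_x}\le
 \E\frac{\Lambda u_x}{1+\Lambda u_x}=:a_x\le1.
 \label{eq:opt}
\end{equation}

We use this twice. First let \(x\in Z^*\) and \(h=h_{P_x}\). Then
\(\E[\one[P_x\text{ good}]\,\ee^{-v_x}]\le\ee/\Lambda\). So the probability
that \(P_x\) is good and \(v_x<2b+1\) is at most
\(\ee^{2b+2}/\Lambda=y/4\). Hence
\begin{equation}
 \Pr(\mathcal G_x)\ge y/2\quad\text{for }x\in Z^*,
 \qquad\text{where }\mathcal G_x=\{f:v_x(f)\ge2b+1\}.
 \label{eq:Gx}
\end{equation}
Next let \(xx'\) be any edge. Prepending \(x\) to walks from \(x'\) shows that
\(\ee^{-\lambda}\one[x\notin E_f]\,u_{x'}\in\mathcal C_x\). Since
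\(u_x(f)=0\) when \(x\in E_f\), inequality \eqref{eq:opt} gives
\begin{equation}
 \E\exp\bigl(\one[x\notin E_f](v_{x'}-v_x)\bigr)
 =\E\frac{1+\one[x\notin E_f]\Lambda u_{x'}}{1+\Lambda u_x}
 \le1-a_x+\ee^\lambda a_x\le\ee^\lambda.
 \label{eq:mgf}
\end{equation}

\emph{Step 3: sums are nearly constant.}
Let \(f_1,f_2,\ldots\) be independent copies of \(f\), fix \(m\le3/y\), and
put \(\Phi_m(x)=\sum_{i\le m}v_x(f_i)\). Call \(x\) \emph{exceptional} if it
lies in some \(E_{f_i}\) with \(i\le m\), or has a neighbor \(x'\) with
\(\Phi_m(x')>\Phi_m(x)+b\). By \eqref{eq:mgf} and Markov's inequality, the
expected measure of the exceptional vertices is at most
\[
 m\,\E\nu(E_f)+\Delta\ee^{\lambda m-b}\le3\eps+\ee^3/\Delta\le4\eps.
\]
Let \(a\) be largest with \(\nu\{\Phi_m\ge a\}\ge\eps\). Then
\(\nu\{\Phi_m>a\}<\eps\). A nonexceptional vertex with \(\Phi_m<a-b\) has no
neighbor in \(\{\Phi_m\ge a\}\), so by (E2) such vertices have measure less
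than \(\eps\). Thus a \(\nu\)-random vertex has \(\Phi_m\notin[a-b,a]\) with
probability at most \(6\eps\). Now draw \(x\) from \(\nu\) conditioned on
\(Z^*\), and \(x'\) from \(\nu\), independently of each other and of the
markings. As \(\nu(Z^*)>1/20\),
\begin{equation}
 \Pr\bigl(|\Phi_m(x)-\Phi_m(x')|>b\bigr)\le20\cdot12\eps=240\eps.
 \label{eq:conc}
\end{equation}

\emph{Step 4: conditioning one summand.}
Take \(m=\lceil2/y\rceil\). Change the distribution so that, given \(x\), the
last marking \(f_m\) is conditioned on \(\mathcal G_x\). For events symmetric
in \(f_1,\ldots,f_m\), this amounts to weighting by
\[
 \frac{|\{i\le m:f_i\in\mathcal G_x\}|}{m\Pr(\mathcal G_x)},
\]
whose second moment is at most \(2\) by \eqref{eq:Gx}. By Cauchy--Schwarz,
the event in \eqref{eq:conc} now has probability at most
\(\sqrt{480\eps}<1/4\). The corresponding event for \(\Phi_{m-1}\) still has
probability at most \(240\eps<1/4\). When neither occurs,
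\(v_{x'}(f_m)\ge v_x(f_m)-2b\ge1\), and so \(u_{x'}(f_m)\ge1/\Lambda\).

Put \(B_f=\{x':u_{x'}(f)\ge1/\Lambda\}\). We have shown that some
\(x\in Z^*\) has \(\E[\nu(B_f)\mid\mathcal G_x]\ge1/2\). Therefore
\(\Pr(\nu(B_f)\ge1/4\mid\mathcal G_x)\ge1/3\), and
\begin{equation}
 \Pr\bigl(\nu(B_f)\ge1/4\bigr)\ge y/6.
 \label{eq:reach}
\end{equation}

\emph{Step 5: joining two walks.}
Give a good walk \(P\) ending at \(z\) the sign \((-1)^{|P|}s_f(z)\). Fix an
expression for each \(u_x\) as a convex combination, and split it as
\(u_x=u_x^++u_x^-\) according to these signs. If \(\nu(B_f)\ge1/4\), then for
one choice of sign the set \(\{x:u_x^\pm(f)\ge1/(2\Lambda)\}\) has measure at
least \(1/8\). By (E2), its vertices with a neighbor inside it have measure at
least \(1/10\). Together with \eqref{eq:reach}, this gives
\[
 \sum_x\sum_{x'\in N(x)}\frac{\nu(x)}{\Delta}\,
 \E\bigl[u_x^+u_{x'}^++u_x^-u_{x'}^-\bigr]
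 \ge\frac{y}{240\Delta\Lambda^2}\ge y^3\Delta^{-10}.
\]
The coefficients on the left sum to at most one. Expanding the convex
combinations, we find an edge \(xx'\) and walks \(P,P'\) from \(x,x'\) with
\[
 \ee^{-\lambda(|P|+|P'|)}
 \Pr(P,P'\text{ are both good and have the same sign})\ge y^3\Delta^{-10}.
\]
On this event, the walk formed by \(P\) reversed, the edge \(xx'\), and
\(P'\) refutes \(f\). It has at most
\(2+55\lambda^{-1}\log\Delta\le\Delta/y\) vertices.
\end{proof}

We will repeatedly make greedy choices in the following way. Suppose that a
family has at most \(\ee^m\) members, and that in every nonempty subfamily
one walk, or one star, deals with a proportion at least \(p\) of the members.
Then \(m/p+1\) walks, or stars, deal with the whole family.

Fix \(\kappa=1/\eps+18\) and \(\eta=1/(3\kappa)\), and take \(\beta\) from
Lemma~\ref{lem:rigid}. These are absolute constants. Given \(S\) and
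\(\sigma\) from that lemma, a \emph{pattern} is a map
\(f\colon S\to\{1,2,3\}\) with \(\sigma(f^{-1}(3))\ge1/3\). Every
\(3\)-coloring of \(S\) becomes a pattern after permuting the colors. We put
\(E_f=\miss(f^{-1}(3))\), so \(\nu(E_f)<\eta\) by \eqref{eq:rigid}. In a proper
coloring extending \(f\), vertices outside \(E_f\) receive color \(1\) or
\(2\).

\begin{lemma}
\label{lem:sparse}
There is an absolute constant \(\Delta_0\) with the following property.
Suppose that \textup{(C)} and \textup{(N)} hold. Let \(\nu\) be a probability
measure with support \(X\) and \(c\alpha(\nu)\le\beta/2\), and let \(n\) and
\(\Delta\ge\Delta_0\) be reals with
\[
 \nu(x)\ge1/n\quad\text{and}\quad\nu(N(x))\le\Delta/n\qquad(x\in X).
\]
If some set \(S_0\) has \(\chi_f(S_0)\ge1/\beta\) and
\(|S_0|\Delta^{73}\le n\), then some cheap set is not \(3\)-colorable.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rigid} to obtain \(S\) and \(\sigma\). For a pattern
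\(f\), let \(D_f=N(f^{-1}(\{1,2\}))\setminus E_f\). These vertices have their
colors determined by \(f\).

We first find \(X^*\subseteq X\) with \(\nu(X^*)\ge1-2\eta\) such that
\begin{align}
 \nu(N(U)\cap X^*)&\ge8\nu(U)
 &&\text{for }U\subseteq X^*\text{ with }\nu(U)\le1/20,
 \label{eq:expand}\\
 \nu(D_f\cap X^*)&\ge\kappa\,\nu(E_f\cap X^*)
 &&\text{for every pattern }f.
 \label{eq:ratio}
\end{align}
Start with \(X^*=X\) and \(R_1=R_2=\varnothing\). If some \(U\) violates
\eqref{eq:expand}, move it from \(X^*\) to \(R_1\). If some \(f\) violates
\eqref{eq:ratio}, move \(E_f\cap X^*\) to \(R_2\). It suffices to show that
neither \(R_i\) ever reaches measure \(\eta\).

If \(R_1\) does so first, then at that moment
\(\nu(N(R_1))\le9\nu(R_1)+\nu(R_2)<9/20+10\eta\), contrary to
\eqref{eq:joined}. Suppose that \(R_2\) does so first, so that
\(\eta\le\nu(R_2)<2\eta\). Let \(S'\) be the union of \(f^{-1}(\{1,2\})\)
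over the patterns used so far. Then
\[
 \nu(N(S'))\le\nu(R_1)+(1+\kappa)\nu(R_2)<(2\kappa+3)\eta<1-\eta,
\]
while \(R_2\subseteq\miss(S\setminus S')\). One of \(S'\) and
\(S\setminus S'\) violates \eqref{eq:rigid}. This proves that \(X^*\) exists.

Let \(H=G[X^*]\), let \(\nu^*\) be \(\nu\) conditioned on \(X^*\), and from now
on intersect \(E_f\) and \(D_f\) with \(X^*\). The graph \(H\) has maximum
degree at most \(\Delta\). It satisfies (E1) by \eqref{eq:expand} and (E2) by
\eqref{eq:joined}. Put \(\tau=\Delta^{-14}\), and choose \(T\subseteq X^*\)
with \(\nu^*(T)\ge\tau\) and \(|T|\le\tau n+1\le2\tau n\). We turn patterns
into markings in two ways, identifying colors \(1,2\) with signs \(+1,-1\).

\emph{Patterns with \(\nu^*(E_f)\le\tau/32\).}
Take \(A_f=T\setminus E_f\), with every possible sign function. This gives at
most \(3^{|S|}2^{|T|}\le\ee^{6\tau n}\) markings. For a uniformly random member
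of any nonempty subfamily, put \(y=1/2\) and
\(Z=\{x\in T:\Pr(x\in E_f)\le1/2\}\). Markov's inequality gives
\(\nu^*(Z)\ge\tau/2\), and bounds the left side of \eqref{eq:tails} by
\(2^i\tau/2\). By Lemma~\ref{lem:walk}, a walk with at most \(2\Delta\)
vertices refutes a proportion at least \(\Delta^{-11}\) of the subfamily.
So all these markings are refuted by walks with at most \(14n/\Delta^2\)
vertices in total.

\emph{Patterns with \(\nu^*(E_f)>\tau/32\).}
Take \(A_f=D_f\). For each \(x\in D_f\), fix a neighbor in \(S\) of color
\(1\) or \(2\), and let \(s_f(x)\) be the other of these two colors. For a
uniformly random member of any nonempty subfamily, put
\(\varphi=\E\nu^*(E_f)\), and define
\[
 Q(y)=\nu^*\{x:\Pr(x\in A_f)\ge y\},\qquad
 R(y)=\varphi+\sum_{i\ge0}4^{-i}\nu^*\{x:\Pr(x\in E_f)>2^{-i}y/8\}.
\]
By \eqref{eq:ratio}, we have \(\kappa\varphi\le\int_0^1Q\le1\). Hence
\[
 \int_{\varphi/\eps}^1Q(y)\,dy\ge18\varphi,\qquad\text{whereas}\qquad
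 \int_0^1R(y)\,dy\le\varphi+\sum_{i\ge0}4^{-i}\cdot8\cdot2^i\varphi=17\varphi.
\]
So some \(y\in[\varphi/\eps,1]\) has \(Q(y)\ge R(y)\). As
\(\varphi\ge\Delta^{-15}\), Lemma~\ref{lem:walk} applies with this \(y\) and
\(Z=\{x:\Pr(x\in A_f)\ge y\}\). It gives a walk with at most \(\Delta^{16}\)
vertices that refutes a proportion at least \(\Delta^{-55}\) of the subfamily.
There are at most \(3^{|S|}\) patterns, so all these markings are refuted by
walks with at most \(3|S|\Delta^{71}\le3n/\Delta^2\) vertices in total.

Let \(Y\) consist of \(T\) and the vertices of all the chosen walks. Then
\(|Y|\le20n/\Delta^2\), so \(\nu(N(Y))\le20/\Delta\le\beta/2\), and
\(S\cup Y\) is cheap. A proper \(3\)-coloring of \(S\cup Y\), with its colors
suitably permuted, would restrict to a pattern on \(S\) and agree on
\(A_f\cap Y\) with the signs of one of our markings. Its colors would alternate
along the walk refuting that marking, which is impossible.
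\end{proof}

\section{Stars and the choice of scale}

Lemma~\ref{lem:sparse} applies to a sample from \(\mu_j\) whenever
\(n_{j+1}/n_j\) is at most a small power of \(n_j/n_1\). If there is no such
\(j\), the later scales are so large that we can afford many large stars.
Either these stars produce a \(4\)-chromatic cheap set, or there is a large
set of small maximum degree, to which Lemma~\ref{lem:sparse} applies after all.

Suppose that \(G\) is a counterexample to Theorem~\ref{thm:four}. We may
assume that \(c>\max\{t,3\}\). Every cheap set is \(3\)-colorable, so (C)
holds. Neighborhoods induce graphs of maximum degree less than \(t\), so (N)
holds. Apply Lemma~\ref{lem:scales} with
\[
 w=\beta/(16c),\qquad J=10^5,
\]
and with \(K\) sufficiently large in terms of \(c\) and \(t\). Take \(S_0\) as
in \eqref{eq:S0}, and write \(\gamma=n_3/n_2\ge K\).

\begin{lemma}
\label{lem:stars}
If \(n_J\ge\gamma^3n_3\), then there is \(U\subseteq W_J\) with
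\(\mu_J(U)\ge1/2\) such that \(G[U]\) has maximum degree less than
\(\gamma^2\).
\end{lemma}

\begin{proof}
Suppose not. Put \(\nu=\mu_J\), and obtain \(S,\sigma\) from
Lemma~\ref{lem:rigid}. Take a sample from \(\mu_2\) as in
Lemma~\ref{lem:scales}(b), and a maximal collection of disjoint pairs of
adjacent entries. The unpaired entries form an independent set; discard them.
There remain \(M\) entries, where \(|S|\le M\le2Cn_3\), and their empirical
measure \(\rho\) has \(\alpha(\rho)\le4w\). Let \(Y\) be its support. A vertex
with a neighbor in \(W_J\) has \(\nu\)-measure at most \(1/n_J\), and the other
vertices of \(W_J\) are independent. Thus \(\nu(Y)\le M/n_J+w\le\eta\).

Consider the pairs \((f,Y')\) in which \(f\) is a pattern and
\(Y'\subseteq Y\) has \(\rho(Y')\ge1/13\). There are at most \(\ee^{3M}\) of
them. Call the vertices of \(E_f\cup Y\cup\miss(Y')\) \emph{bad} for
\((f,Y')\). Since \(\chi_f(Y')>3\), they have \(\nu\)-measure at most
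\(3\eta\) by \eqref{eq:joined}. A star \emph{serves} \((f,Y')\) if its center
and at least half its leaves are not bad.

For a random member of any nonempty subfamily of pairs, the vertices of
\(W_J\) that are bad with probability at most \(1/8\) have measure at least
\(1-24\eta\). By assumption they contain a star with
\(\lceil\gamma^2\rceil\) leaves, not necessarily induced. This star serves the
pair with probability at least \(1/2\). So at most \(7M\) such stars serve all
pairs. Their vertex set \(Z\) satisfies
\[
 \nu(N(Z))\le14M\gamma^2/n_J\le28C/\gamma\le\beta/4.
\]

For a pattern \(f\), define a graph \(H_f\) on \(Y\) by joining distinct
\(y,y'\) whenever \(G[Z\setminus E_f]\) has an edge \(xx'\) with
\(xy,x'y'\in E(G)\). Let \(\rho(Y')\ge1/13\), and take a star serving
\((f,Y')\). Its center lies outside \(Y\) and has a neighbor \(y\in Y'\). At
least \(\gamma^2/2\) of its leaves lie outside \(E_f\) and have a neighbor in
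\(Y'\). As \(G\) has no \(K_{2,t}\), each vertex of \(Y'\) is adjacent to fewer
than \(t\) leaves. So \(y\) has at least
\(\gamma^2/(2t)-1\ge\gamma^2/(4t)\) neighbors in \(H_f[Y']\), and their
\(\rho\)-measure is at least
\[
 \frac{\gamma^2}{4tM}\ge\frac{\gamma}{8tCn_2}=:\delta.
\]

Draw \(m=\lfloor\beta w^Jn_2/8\rfloor\) of the chosen pairs of entries
independently, each in a random order, to obtain edges \(y_iy_i'\) of \(G\).
Each of the lists \((y_i)\) and \((y_i')\) is an independent sample from
\(\rho\). For large \(K\) we have \(m\ge C_{1/13}/\delta\) and
\(2\cdot3^{|S|}\exp(-m/C_{1/13})<1\). By Lemma~\ref{lem:sample}, we can
therefore fix an outcome in which, for every \(f\), no independent set of
\(H_f\) contains more than \(3m/13\) entries of either list.

Let \(L\) be the set of all \(y_i\) and \(y_i'\). Since \(L\subseteq W_2\), we
have \(\nu(N(L))\le2mw^{-J}/n_2\le\beta/4\). Hence \(S\cup Z\cup L\) is cheap,
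and has a proper \(3\)-coloring whose restriction to \(S\) is a pattern \(f\).
Each edge \(y_iy_i'\) has an end of color \(1\) or \(2\). So one of these
colors, say \(1\), appears on at least \(m/4>3m/13\) entries of one list, and
hence on both ends of an edge \(yy'\) of \(H_f\). The corresponding adjacent
vertices \(x,x'\in Z\) can have neither color \(1\) nor color \(3\). This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We find \(\nu,n,\Delta\) satisfying the hypotheses of Lemma~\ref{lem:sparse},
contrary to the \(3\)-colorability of cheap sets. Write
\(\gamma_j=n_{j+1}/n_j\).

Suppose first that \(n_j/n_1\ge\gamma_j^{147}\) for some \(3\le j<J\). Put
\(\Delta=\gamma_j^2\), and draw \(\lceil Cn_{j+1}\rceil\) entries from
\(\mu_j\). Each entry is adjacent on average to at most \(2C\gamma_j\) others.
With probability at least \(4/5\), at most half the entries are adjacent to
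more than \(20C\gamma_j\le\Delta\) others. Fix an outcome in which this and
the event in Lemma~\ref{lem:scales}(b) both occur, and discard those entries.
The remaining \(n\ge n_j\) entries have an empirical measure \(\nu\) with
\(\alpha(\nu)\le6w\), and
\(|S_0|\Delta^{73}\le2Cn_1\gamma_j^{146}\le n\), as required.

Otherwise \(\gamma_j^{147}>n_j/n_1\ge\gamma\) for all \(3\le j<J\), and so
\(n_J\ge\gamma^{365}n_3\). Take \(U\) from Lemma~\ref{lem:stars}, and let
\(\nu_0\) be \(\mu_J\) conditioned on \(U\). Choose \(a>0\) such that the sets
\(\{x\in U:\nu_0(x)\ge a\}\) and \(\{x\in U:\nu_0(x)\le a\}\) both have measure
at least \(1/2\). The first contains an edge, so \(a\le2/n_J\).

There are at most \(1/(4\gamma^2a)\) vertices of weight greater than
\(4\gamma^2a\). They have at most \(1/(4a)\) neighbors in \(U\), and so have no
neighbor in a part of the second set of measure at least \(1/4\). By
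\eqref{eq:joined}, their total measure is less than \(1/4\). Therefore
\[
 X=\{x\in U:a\le\nu_0(x)\le4\gamma^2a\}
\]
has \(\nu_0(X)\ge1/4\). Let \(\nu\) be \(\nu_0\) conditioned on \(X\), and put
\(n=1/a\) and \(\Delta=\gamma^5\). Then \(\alpha(\nu)\le8w\), and each
\(x\in X\) has \(\nu(x)\ge1/n\) and \(\nu(N(x))\le16\gamma^4a\le\Delta/n\).
Finally, \(|S_0|\Delta^{73}\le n_3\gamma^{365}/2\le n_J/2\le n\).
\end{proof}

\section{Ordered blocks and sharpness}

The random graph, the order of the block pairs, and the estimates for (L) and
(S) below are those of Liu and Meng \cite{LM}, with different exponents. We add
a bound on the degrees. It lets us remove one independent set from a side of
an anticomplete pair so that all that remains is very sparse.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that \(g\ge2k+1\). Put \(r=2d+1\), \(\theta=1/(6k)\),
\(a=1/(1+\theta/2)\), and \(p=2/(1-a)\). For pairs of indices in
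\(\{1,\ldots,r\}\), each written in increasing order, let
\((i,j)\prec(i',j')\) if \(j<j'\), or if \(j=j'\) and \(i>i'\). Give the first
pair the parameter \(D_*=30r^3\), and let each later parameter \(D_{ij}\) be
the \((3p+9)\)th power of the previous one. Take blocks \(V_1,\ldots,V_r\) of
size \(n\), and join vertices of \(V_i\) and \(V_j\) independently with
probability \(D_{ij}/n\). Write \(X_i=X\cap V_i\), and call \((i,j)\)
\emph{weak for \(X\)} if \(\min\{|X_i|,|X_j|\}\le nD_{ij}^{-p}\). The following
hold with probability tending to one as \(n\to\infty\).
\begin{enumerate}
\item[(L)] Subsets of \(V_i\) and \(V_j\) of size at least
\(nD_{ij}^{-1/3}\) are always joined by an edge.
\item[(S)] If \(X\ne\varnothing\) and all pairs are weak for \(X\), then \(X\)
spans fewer than \((1+\theta)|X|\) edges.
\end{enumerate}
Indeed, (L) fails with probability at most \(r^24^n\exp(-nD_*^{1/3})\). For
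(S), let \(|X|=m\) and \(M=rn\). A weak pair with parameter \(D\) and sizes
\(u\le v\) spans on average
\(vDu/n\le vD^{1-p(1-a)}(m/n)^a=vD^{-1}(m/n)^a\) edges of \(X\). So the
expected number of edges in \(X\) is some
\(\mu\le r^2m(m/M)^a/D_*\). With \(q=\lceil(1+\theta)m\rceil\), the probability
that some set of size \(m\) violates (S) is at most
\[
 \left(\frac{\ee M}{m}\right)^m\left(\frac{\ee\mu}{q}\right)^q
 \le2^{-m}\left(\frac mM\right)^{(a(1+\theta)-1)m}.
\]
Since \(a(1+\theta)>1\), the sum over \(m\) tends to zero.

For each pair \((i,j)\), delete the vertices of either block that have more
than \(D_{ij}^2\) neighbors in the other. On average at most
\(r^2n/D_*\le n/4\) vertices are deleted. Also delete a vertex of every cycle
shorter than \(g\); the expected number of these cycles is bounded
independently of \(n\). For large \(n\), some outcome satisfies (L) and (S) and
leaves a graph \(G\) with at least \((r-1)n\) vertices. By (L), an independent
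set has \(n/r\) or more vertices in at most one block, and so has size at most
\(2n\). Thus \(\chi_f(G)\ge d\).

Let \(A,B\) be anticomplete in \(G\). We claim that, after exchanging them if
necessary, there is an independent set \(I\subseteq B\) such that all pairs
are weak for \(X=B\setminus I\). If all pairs are weak for both sets, take
\(I=\varnothing\). Otherwise let \((i,j)\) be the first pair that is not weak
for one of them, say \(A\). For \(l>j\) we have
\(|A_i|>nD_{ij}^{-p}\ge nD_{il}^{-1/3}\), so (L) gives
\(|B_l|<nD_{il}^{-1/3}\). Let \(I\) consist of the vertices of
\(B_j\cup\cdots\cup B_r\) that have no neighbor in \(B\) in a later block.
This set is independent. Pairs with second index less than \(j\) are weak for
\(B\), and hence for \(X\). For a pair \((i',j')\) with \(j'\ge j\), we have
\((i',j')\prec(j',l)\prec(i,l)\) whenever \(l>j'\). Therefore
\[
 |X_{j'}|\le\sum_{l>j'}D_{j'l}^2|B_l|
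 \le n\sum_{l>j'}D_{j'l}^{-p-1}\le nD_{i'j'}^{-p}.
\]
This proves the claim.

Finally, \(G[X]\) has a homomorphism to \(C_{2k+1}\), by a standard argument
(see \cite{GGH}). A minimal subgraph with no such homomorphism is connected,
has minimum degree at least two, and is not a cycle. Say it has \(v\) vertices
and \(e\) edges. Suppressing its vertices of degree two leaves at most
\(3(e-v)<3\theta e\) edges, by (S). One of them corresponds to a path or cycle
of length greater than \(2k\). Delete its internal vertices and map the rest
to \(C_{2k+1}\). The map extends, because any two vertices of \(C_{2k+1}\),
equal or not, are joined by walks of every length at least \(2k\). This
contradiction shows that \(\chi(X)\le3\) and \(\chi_f(X)\le2+1/k\). Adding
\(I\) increases each by at most one.
\end{proof}

\section*{Use of generative AI}
The results, proofs, and text of this paper were produced by an AI language
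model.

\end{document}
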